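# How Deep Can Two-Body Bell Inequalities See? Certifying Nonlocality Among a Majority of the Parties

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlocality depth of a many-body system is the size of the largest group that must share a no-signalling resource to reproduce its correlations. Symmetric Bell inequalities with one- and two-body correlators are the ones accessible in large atomic ensembles, but the known bounds certify a depth of at most seven, whatever the number $N$ of parties. We prove bounds for every depth, of the optimal order, and show that explicit spin-squeezed states certify a depth greater than $N/2$ for all large $N$. The Bell expression is treated as the second moment of an estimator in a randomized experiment. No-signalling alone forces the variance of this estimator in a group of $k$ parties to be at least of order $\sqrt{k}$, the order attained by quantum states.

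## 1. Introduction

A violation of a Bell inequality shows that some parties share nonlocal correlations, but not how many. That number is measured by the nonlocality depth (Bancal et al. 2009; Curchod et al. 2015). Inequalities of the type introduced by Svetlichny (1987) certify large depths, but they use correlators of all $N$ parties. In an atomic ensemble, this requires resolving the parity of a very large count.

Tura et al. (2014) found permutationally invariant Bell inequalities containing only one- and two-body correlators. The associated witnesses need only two moments of the collective spin. They were violated with $480$ atoms by Schmied et al. (2016) and with $5\times10^5$ atoms by Engelsen et al. (2017). Baccari et al. (2019) asked what depth such inequalities can certify. By computing projections of small no-signalling polytopes, they obtained bounds for groups of at most six parties, and hence certificates of depth up to seven. Larger groups were left open.

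To our knowledge, that result has not been improved. Aloy et al. (2019) and Tura et al. (2019) studied entanglement depth, for which each group is assumed to obey quantum mechanics. Recent work on symmetric inequalities (Chen et al. 2026; Sun et al. 2026) concerns violations of the local bound.

In this paper, we (i) give a two-body inequality for every group size $k$, (ii) show that the bound per party has exact order $k^{-1/2}$, and (iii) deduce that two-body correlators certify a depth greater than $N/2$ for large $N$. No description of the no-signalling polytope is needed. Instead, we assign the measurement settings at random and follow the distribution of an unbiased estimator as the assignment probability changes.

Section 2 introduces the notation. Section 3 reduces the problem to a minimum variance and constructs the quantum states. Section 4 bounds this variance from below, and Section 5 gives the resulting depth certificates. Section 6 lists the remaining questions. The lemmas are in Appendix A and the proofs of the theorems are in Appendix B.

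## 2. Correlations, depth, and the Bell expression

### 2.1 No-signalling boxes

Each of $N$ parties receives a setting $\varepsilon_j\in\{-1,1\}$ and returns an outcome $A_j\in\{-1,1\}$. A *box* is a conditional distribution of the outcomes given the settings. It is *no-signalling* if, for each $j$, the distribution of $(A_l)_{l\ne j}$ does not depend on $\varepsilon_j$. The outcomes of any subset of parties then have a distribution that depends only on the settings of that subset. Local measurements on a quantum state always give a no-signalling box.

**Definition 1.** A box is *$k$-producible* if it is a mixture of products of no-signalling boxes on disjoint groups of at most $k$ parties. The partition may vary over the mixture. The *nonlocality depth* is the smallest such $k$.

This is the definition used by Baccari et al. (2019). Depth one means that the box is local. For $a,b\in\{+,-\}$, the symmetric correlators are
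$$
M_a=\sum_j E(A_j\mid\varepsilon_j=a),\qquad M_{ab}=\sum_{j\ne l}E(A_jA_l\mid\varepsilon_j=a,\varepsilon_l=b).
$$
We study the Bell expression
$$
B=5N+2(M_+-M_-)+M_{++}+2M_{+-}+M_{--}. \tag{1}
$$

### 2.2 Random assignment of the settings

Assign the settings by independent fair coins, and define
$$
S=\sum_{j=1}^N(2A_j+\varepsilon_j).
$$
No-signalling gives $E(A_j\varepsilon_l)=0$ for $j\neq l$. Expanding the square, we obtain
$$
E(S)=M_++M_-,\qquad E(S^2)=B. \tag{2}
$$
Thus $E(S-c)^2$ is a symmetric two-body Bell expression for every real $c$. In particular,
$$
E(S+1)^2=2I+5N+1,\qquad I=2M_++\tfrac12M_{++}+M_{+-}+\tfrac12M_{--}.
$$
Up to relabelling the outcomes, $I$ is the expression of Tura et al. (2014) that Baccari et al. (2019) used. Our lower bounds hold for every $c$, so they apply to both $B$ and $I$.

## 3. The minimum variance of a group

Let $V_k$ be the minimum of $\mathrm{var}(S)$ over all no-signalling boxes on $k$ parties. The minimum exists by compactness.

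**Theorem 1.** We have $1=V_1\le V_2\le\cdots$ and $V_{h+k}\le V_h+V_k$. Moreover, every $k$-producible box on $N$ parties satisfies, for every real $c$,
$$
E(S-c)^2\ \ge\ \min\Big\{\sum_g V_{k_g}:\ \sum_g k_g=N,\ 1\le k_g\le k\Big\}\ \ge\ N\min_{h\le k}\frac{V_h}{h}. \tag{3}
$$

A local box therefore has $B\ge N$. Quantum states reach much smaller values. Take $N$ qubits with collective spin $J=\frac12\sum_j\sigma^{(j)}$, and let setting $\varepsilon$ measure $(\sqrt3\,\sigma_z-\varepsilon\sigma_x)/2$. Substitution in (1) gives
$$
B=12\langle J_z^2\rangle+2N-4\langle J_x\rangle. \tag{4}
$$
Let $|\mu\rangle$ be the symmetric Dicke state with $J_z=\mu$. For $1\le n\le N$ with $n\equiv N \pmod 2$, define
$$
|\psi_n\rangle=\binom{2n}{n}^{-1/2}\sum_{\ell=0}^n\binom n\ell\,|\ell-n/2\rangle .
$$

**Theorem 2.** For every $N$ there is an $n$ such that $|\psi_n\rangle$ gives $E(S)=0$ and $B\le\sqrt{12(N+1)}$. In particular, $V_k\le\sqrt{12(k+1)}$.

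This asymptotic behavior is known from the Gaussian superpositions of Dicke states studied by Tura et al. (2015, 2019). We use binomial amplitudes only to obtain a short bound that holds for every $N$.

## 4. A square-root law from no-signalling

No-signalling boxes can be much stronger than quantum ones, so $V_k$ might have been bounded. We show that it has the same order as the quantum value in Theorem 2.

**Theorem 3.** If $k\ge2500$, then $V_k\ge\sqrt k/10$.

**Theorem 4.** We have $\liminf_{k\to\infty}V_k/\sqrt k>2.45$.

Both proofs replace the fair coins by coins with mean $t$, and reweight $S$ by inverse probabilities as in Horvitz and Thompson (1952). The mean of the estimator does not change. If its variance is small, no-signalling nearly determines how its whole distribution changes: the variance grows like $3kt^2$, and the characteristic function acquires the cubic phase $\exp(-ikt\theta^3)$.

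A narrow distribution cannot acquire such a phase and remain nonnegative. This obstruction is akin to the theorem of Marcinkiewicz (1939) that the exponential of a cubic polynomial is not a characteristic function. Theorem 3 tests it at one frequency, and Theorem 4 tests it against a negative lobe of the Airy function.

## 5. Certifying the nonlocality depth

Combining these theorems gives our main result.

**Theorem 5.** There is an absolute constant $k_0$ such that, for all $N$ and all real $c$, every $k$-producible box on $N$ parties satisfies
$$
E(S-c)^2\ \ge\
\begin{cases}
\lceil N/k\rceil & \text{for every } k,\\
N/(10\sqrt k) & \text{for } k\ge5000,\\
2.45\,N/\sqrt k & \text{for } k\ge k_0.
\end{cases} \tag{5}
$$
If $k$ divides $N$, some $k$-producible box has $B\le N\sqrt{12(k+1)}/k$, so the order $N/\sqrt k$ is optimal. For all sufficiently large $N$, the box of Theorem 2 violates (5) with $c=0$ and $k=\lfloor N/2\rfloor$. Its five symmetric correlators therefore certify a nonlocality depth greater than $N/2$.

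The first line of (5) already certifies a depth of at least $N/\sqrt{12(N+1)}$ for this box, which exceeds seven when $N\ge600$. The second line gives explicit certificates that grow linearly in $N$. The third reaches a majority of the parties because $2.45>\sqrt6$.

If the measurements are trusted spin projections, as in Schmied et al. (2016), then (4) becomes
$$
B/N=3\zeta^2+2(1-\mathcal C),\qquad \zeta^2=4\langle J_z^2\rangle/N,\qquad \mathcal C=2\langle J_x\rangle/N .
$$
Two collective measurements thus give a witness for every depth. For example, a state with $\zeta^2=0.01$ and $\mathcal C=0.995$ has $B/N=0.04$, and produces correlations of depth at least $25$.

## 6. Discussion

We have shown that the depth certifiable from symmetric two-body correlators, with two settings and two outcomes, is of order $N$. The bounds assume only no-signalling within the groups. They consequently also give device-independent bounds on entanglement depth.

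Three questions remain. First, our proof does not give a numerical value for $k_0$. Second, we place the limit points of $V_k/\sqrt k$ between $2.45$ and $\sqrt{12}\approx3.46$, but do not determine them. Third, we do not know whether symmetric two-body correlators can certify the full depth $N$ when $N$ is large.

## Appendix A. Lemmas and Their Proofs

Fix a no-signalling box on $K\ge2$ parties, and put $y_j=1+2\varepsilon_jA_j\in\{-1,3\}$. Then $S=\sum_j\varepsilon_jy_j$, and
$$
y_j^2=3+2y_j,\qquad y_j^3=6+7y_j,\qquad y_j^4=21+20y_j. \tag{A.1}
$$
For $|t|<1$, let $E_t$ denote expectation when the settings are independent with mean $t$. Define
$$
w_j=\frac{\varepsilon_j}{1+t\varepsilon_j}=\frac{\varepsilon_j-t}{1-t^2},\qquad S_t=\sum_jw_jy_j,\qquad Y_t=\sum_j|w_j|y_j .
$$
Write
$$
m=E_0S,\qquad V=\mathrm{var}_0(S),\qquad \bar y=E_0\sum_jy_j,\qquad q=E_0\sum_jy_j^2=3K+2\bar y,
$$
and let $v(t)=\mathrm{var}_t(S_t)$ and $L_t=(E_tY_t^2)^{1/2}$.

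**Lemma A.1.** We have $E_tS_t=m$ and
$$
v(t)=V+\frac{qt^2-2mt}{1-t^2},\qquad |\bar y|\le\sqrt{KV},\qquad L_t^2\le KV+q+v(t).
$$

*Proof.* The weight $|w_j|=(1-t\varepsilon_j)/(1-t^2)$ is the likelihood ratio of the fair coin to the biased coin. By no-signalling, if $f_j$ is a function of $(\varepsilon_j,A_j)$ and $j\ne l$, then
$$
E_t(|w_j|f_j)=E_0f_j,\qquad E_t(|w_jw_l|f_jf_l)=E_0(f_jf_l).
$$
Hence $E_tS_t=m$, and the off-diagonal terms of $E_tS_t^2$ and $E_tY_t^2$ do not depend on $t$. In both, the diagonal terms sum to
$$
E_t\sum_jw_j^2y_j^2=E_0\sum_j|w_j|y_j^2=\frac{q-2mt}{1-t^2}. \tag{A.2}
$$
This gives the formula for $v(t)$. It also gives $L_t^2=C+q+v(t)-V$, where $C=\sum_{j\ne l}E_0(y_jy_l)$.

By no-signalling, $\bar y=E_0\{(S-m)\sum_l\varepsilon_l\}$. The Cauchy–Schwarz inequality then yields $|\bar y|\le\sqrt{KV}$.

It remains to show that $C\le KV$. The nonnegative function $E\{(S-m)^2\mid\varepsilon\}$ is a sum of terms that each depend on at most two settings. It is therefore a multilinear polynomial of degree at most two. Its constant term is $V$, and the coefficient of $\varepsilon_j\varepsilon_l$ for $j<l$ is $2E_0(y_jy_l)$.

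Average this polynomial uniformly over the assignments with $|\sum_j\varepsilon_j|\le1$. Each $\varepsilon_j$ has mean zero, and each $\varepsilon_j\varepsilon_l$ has mean $-\rho$, where $\rho=1/K$ for odd $K$ and $\rho=1/(K-1)$ for even $K$. Thus $V-\rho C\ge0$. ∎

**Lemma A.2.** Let $\varphi_t(\theta)=E_t\exp\{i\theta(S_t-m)\}$. For $|t|\le1/80$ and real $\theta$,
$$
\partial_t\varphi_t=-\{\theta^2v'(t)/2+iK\theta^3\}\varphi_t+e_t,\qquad
|e_t|\le\frac{\theta^2}{2}D_2+\frac{|\theta|^3}{6}D_3+\frac{\theta^4}{24}D_4,
$$
where
$$
\begin{aligned}
D_2&=3.1\sqrt K+2.1\sqrt{v(t)}+4.1|t|L_t,\\
D_3&=26|t|K+22|t|\{|m|+\sqrt{v(t)}\}+7.1L_t,\\
D_4&=1.06\,(21K+20\bar y).
\end{aligned}
$$
Consequently, for $|t_0|,|t_1|\le 1/80$ and $H(t)=\theta^2\{v(t_1)-v(t)\}/2+iK\theta^3(t_1-t)$,
$$
\varphi_{t_1}=e^{-H(t_0)}\varphi_{t_0}+\int_{t_0}^{t_1}e^{-H(t)}e_t\,dt. \tag{A.3}
$$

*Proof.* The derivative in $t$ of the log probability of an assignment is $\sum_jw_j$, and $\partial_tw_j=-w_j^2$. With $x_j=\theta w_jy_j$, this gives
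$$
\partial_t\varphi_t=E_t\Big\{e^{i\theta(S_t-m)}\sum_jw_j(1-ix_j)\Big\}.
$$
By no-signalling, $S_t-w_jy_j$ is independent of $\varepsilon_j$. Since $E_tw_j=0$, we have $E_t\{e^{i\theta(S_t-m)}w_je^{-ix_j}\}=0$. Subtracting these terms,
$$
\partial_t\varphi_t=E_t\Big\{e^{i\theta(S_t-m)}\sum_jw_j\big(1-ix_j-e^{-ix_j}\big)\Big\}.
$$

For real $x$, the quantity $1-ix-e^{-ix}$ differs from $x^2/2-ix^3/6$ by at most $x^4/24$. Put $R=\sum_jw_j^3y_j^2$ and $U=\sum_jw_j^4y_j^3$. Differentiating the middle expression in (A.2) shows that $E_tR=-v'(t)$. It therefore suffices to prove
$$
E_t|R-E_tR|\le D_2,\qquad E_t|U-6K|\le D_3,\qquad E_t\sum_j|w_j|^5y_j^4\le D_4. \tag{A.4}
$$

Write $w_j^2=\alpha_2+\beta_2\varepsilon_j$ and $w_j^3=\alpha_3+\beta_3\varepsilon_j$, where
$$
(\alpha_2,\beta_2)=\frac{(1+t^2,\,-2t)}{(1-t^2)^2},\qquad(\alpha_3,\beta_3)=\frac{(-3t-t^3,\,1+3t^2)}{(1-t^2)^3}.
$$
For $|t|\le1/80$ we have $\alpha_2,\beta_3\le1.01$, $|\beta_2|\le2.01|t|$, $|\alpha_3|\le3.01|t|$ and $|w_j^4-1|\le4.2|t|$. By (A.1),
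$$
R=3\sum_jw_j^3+2(\alpha_2S_t+\beta_2Y_t),\qquad U=6\sum_jw_j^4+7(\alpha_3S_t+\beta_3Y_t).
$$
The standard deviation of $\sum_jw_j^3$ is at most $\beta_3\sqrt K$, and $E_t|S_t|\le|m|+\sqrt{v(t)}$. The first two bounds in (A.4) follow from the triangle inequality. The third follows from $w_j^4\le1.06$ and $E_t\sum_j|w_j|y_j^4=21K+20\bar y$. Solving the linear differential equation gives (A.3). ∎

The next lemma uses the Airy function $\mathrm{Ai}$. We take the following standard facts from Abramowitz and Stegun (1964, Section 10.4 and Tables 10.11 and 10.13). The function is entire, satisfies $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$, and is less than $0.54$ on the real line. To eight decimal places,
$$
\mathrm{Ai}(-3.7)=-0.28201306,\qquad \mathrm{Ai}'(-3.7)=-0.58272780.
$$
Shifting the contour in its integral representation by $i/2$ gives
$$
\kappa(x):=\frac1{2\pi}\int_{\mathbb R}e^{i\omega x-\omega^2/2+i\omega^3/3}\,d\omega=e^{x/2+1/12}\,\mathrm{Ai}(x+1/4). \tag{A.5}
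$$

**Lemma A.3.** Let $G(u)=e^{u/2}\mathrm{Ai}(u-3.7)/|\mathrm{Ai}(-3.7)|$ and $F(u)=\{G(u)+G(-u)\}/2$. Then $F(u)\le-1+0.7063\,u^2$ for all real $u$.

*Proof.* First suppose that $u^2\ge8.5$. The integral in (A.5) is at most $(2\pi)^{-1/2}$ after normalization, so
$$
G\le \frac{e^{1.975-1/12}}{\sqrt{2\pi}\,|\mathrm{Ai}(-3.7)|}<9.38
$$
everywhere. Also $G(-|u|)\le0.54e^{-|u|/2}/0.282<0.45$. Hence $F(u)<4.92<-1+0.7063\times8.5$.

Now suppose that $z=u^2\le8.5$. Since $G''=G'+(u-3.95)G$, the Taylor coefficients of $G$ satisfy $g_{-1}=0$, $g_0=-1$ and
$$
(n+2)(n+1)g_{n+2}=(n+1)g_{n+1}-3.95g_n+g_{n-1}.
$$
The tabulated Airy values determine $g_1$, and the recursion gives the following rounded values.

| $n$ | $g_n$ | $n$ | $g_n$ | $n$ | $g_n$ |
|---|---|---|---|---|---|
| 1 | $-2.566315$ | 7 | $3.0273\times10^{-2}$ | 13 | $-1.296\times10^{-6}$ |
| 2 | $0.69184$ | 8 | $-2.2743\times10^{-3}$ | 14 | $6.213\times10^{-7}$ |
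| 3 | $1.753438$ | 9 | $-1.8189\times10^{-3}$ | 15 | $-9.2\times10^{-9}$ |
| 4 | $-3.232\times10^{-3}$ | 10 | $2.5430\times10^{-4}$ | 16 | $-1.620\times10^{-8}$ |
| 5 | $-0.312358$ | 11 | $6.776\times10^{-5}$ | 17 | $1.464\times10^{-9}$ |
| 6 | $6.8137\times10^{-3}$ | 12 | $-1.5743\times10^{-5}$ | 18 | $2.61\times10^{-10}$ |

To bound the remainder, put $b_n=|g_n|\,8.5^{n/2}$. Then $b_{16}<0.45$, $b_{17}<0.12$ and $b_{18}<0.07$. For $n\ge17$, the recursion gives
$$
b_{n+2}\le0.16b_{n+1}+0.1b_n+0.08b_{n-1}.
$$
The sum $T=\sum_{n\ge19}b_n$ is finite because $G$ is entire, and it satisfies $T\le0.0814+0.34T$. Thus $\sum_{n\ge18}b_n<0.2$.

The function $g_{14}z+g_{16}z^2$ is increasing on $[0,8.5]$ and is less than $4.2\times10^{-6}$ there. The even terms of degree at least $12$ therefore sum to at most
$$
\big(g_{12}+4.2\times10^{-6}+0.2/8.5^6\big)z^6\le-10^{-5}z^6 .
$$
Rounding the other coefficients upward, we obtain
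$$
F(u)+1\le z\big[0.6919+z\{zp(z)-0.0032\}\big],
$$
where $10^3p(z)=6.82-2.27z+0.255z^2-0.01z^3$.

The function $10^3p$ is convex on $[0,8.5]$. Its chords over $[0,2]$, $[2,4]$ and $[4,8.5]$ are $6.82-1.8z$, $5.26-1.02z$ and $2.4-0.305z$. Since $z(a-bz)\le a^2/(4b)$ for $b>0$, we have $zp(z)\le0.0068$ on $[0,4]$ and $zp(z)\le0.0048$ on $[4,8.5]$. In both ranges $z\{zp(z)-0.0032\}\le0.0144$, which proves the lemma. ∎

## Appendix B. Proofs of the Theorems

*Proof of Theorem 1.* For one party, choose any coupling of its two potential outcomes $A(+)$ and $A(-)$, independent of the setting. Put $d=\{A(+)-A(-)\}/2$. Conditioning on the potential outcomes gives
$$
\mathrm{var}(S)\ge E(1+2d)^2=1+4(Ed^2+Ed)\ge1 .
$$
Here $Ed^2\ge|Ed|$ because $d\in\{-1,0,1\}$; this is the bound on the variance of a binary treatment effect in Ding and Dasgupta (2016, Theorem 1). The box $A=-\varepsilon$ attains equality, so $V_1=1$.

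For $k\ge2$ parties, condition on a value of $(\varepsilon_k,A_k)$ that has positive probability. The distribution of $A_k$ depends only on $\varepsilon_k$. Hence the other settings remain independent and fair, and the conditional box is no-signalling. It follows that
$$
\mathrm{var}(S)\ge E\{\mathrm{var}(S\mid\varepsilon_k,A_k)\}\ge V_{k-1}.
$$

In a product box, the contributions of the groups to $S$ are independent, so their variances add. This proves subadditivity, and it proves (3) for product boxes. Since $E(S-c)^2$ is linear in the box, (3) extends to mixtures. ∎

*Proof of Theorem 2.* Let $a_\ell$ be the amplitudes of $|\psi_n\rangle$. The numbers $a_\ell^2$ form a hypergeometric distribution with mean $n/2$ and variance $n^2/\{4(2n-1)\}$. Thus $E(S)=2\sqrt3\langle J_z\rangle=0$, and
$$
12\langle J_z^2\rangle=\frac{3n^2}{2n-1}\le\frac32(n+1).
$$
With $r=(N+1)/2$, the matrix elements of the spin give
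$$
\langle J_x\rangle=\sum_{\ell=0}^{n-1}a_\ell a_{\ell+1}\sqrt{r^2-\{\ell-(n-1)/2\}^2}.
$$
The weights $a_\ell a_{\ell+1}$ sum to $n/(n+1)$. After normalization, they are hypergeometric with mean $(n-1)/2$ and variance $(n^2-1)/\{4(2n-1)\}$. Using $\sqrt{r^2-x^2}\ge r-x^2/r$ for $|x|\le r$, we find
$$
4\langle J_x\rangle\ge\frac{2(N+1)n}{n+1}-\frac{2n(n-1)}{(2n-1)(N+1)}\ge\frac{2(N+1)n}{n+1}-1 .
$$

Put $x=n+1$ and $x_*=\sqrt{4(N+1)/3}$. By (4),
$$
B\le\frac{3x}2+\frac{2(N+1)}x-1=\sqrt{12(N+1)}+\frac{3(x-x_*)^2}{2x}-1 .
$$
The admissible values of $x$ are the integers in $[2,N+1]$ with the parity of $N+1$. One of them lies within $1$ of $x_*$, and for this value the last two terms have a negative sum. ∎

*Proof of Theorem 3.* Suppose that $k\ge2500$ and $V_k<\sqrt k/10$. Reversing the signs of all settings and outcomes of a box changes $S$ to $-S$. Take the product of a minimizing box and its reversed copy. This box has $K=2k\ge5000$ parties, $m=0$ and $V<0.1415\sqrt K$. Its characteristic function $\varphi_0$ is real.

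Put $\eta=K^{-1/4}<0.119$, $\theta=2\eta$ and $t_1=\eta/10<1/80$. By Lemma A.1, $v$ is increasing on $[0,t_1]$, and on this interval
$$
|\bar y|<0.045K,\qquad q<3.09K,\qquad v(t)<0.173\sqrt K,\qquad\sqrt{v(t)}<0.05\sqrt K .
$$
Also $L_t^2\le K^2\eta^2(0.1415+3.1\eta^2)$, so $L_t<0.431\eta K<0.052K$. Substitution in Lemma A.2 gives
$$
D_2<3.4\sqrt K,\qquad D_3<0.68K,\qquad D_4<23.3K .
$$

Apply (A.3) with $t_0=0$. Since $v$ is increasing, $|e^{-H(t)}|\le1$, and the integral has modulus at most
$$
\frac\eta{10}\Big(6.8+\frac{0.907}{\eta}+15.54\Big)<0.36 .
$$
Because $K\theta^3t_1=0.8$, the number $\varphi_{t_1}$ lies within $0.36$ of the line $e^{-0.8i}\,\mathbb R$. On the other hand, $S_{t_1}$ has mean zero, so
$$
|\varphi_{t_1}-1|\le\theta^2v(t_1)/2<0.346 .
$$
The distance from $1$ to that line would then be less than $0.706$. But this distance is $\sin0.8>0.717$, a contradiction. ∎

*Proof of Theorem 4.* Let $\gamma=\liminf V_k/\sqrt k$, which is finite by Theorem 2. Choose minimizing boxes with $K\to\infty$ and $V/\sqrt K\to\gamma$, and put $\eta=K^{-1/4}$.

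By Lemma A.1, $q/K\to3$. The inequalities $v(\pm\eta)\ge0$ give $2|m|\eta\le V+q\eta^2$, so $m=O(K^{3/4})$. Pass to a subsequence on which $m/K^{3/4}\to3s_0$, and define $t(s)=(s_0+s)\eta$. Uniformly for bounded $s$,
$$
v\{t(s)\}/\sqrt K\to\gamma-3s_0^2+3s^2,\qquad L_{t(s)}=O(K^{3/4}).
$$
Under $E_{t(0)}$, the variables $\eta(S_{t(0)}-m)$ have bounded second moments. Along a further subsequence they converge in distribution to a variable $X$, and $EX^2\le\gamma$ by Fatou's lemma.

Fix real $s$ and $\xi$, and take $\theta=\xi\eta$. Lemma A.2 gives $e_t=O(1)$ between $t(0)$ and $t(s)$. This interval has length $O(\eta)$, and $H$ is bounded on it. By (A.3),
$$
\varphi_{t(s)}(\xi\eta)\ \longrightarrow\ E(e^{i\xi X})\exp\big(-\tfrac32s^2\xi^2-is\xi^3\big).
$$
The limit is continuous in $\xi$. By Lévy's continuity theorem, it is a characteristic function for every real $s$.

Put $Z=3^{-1/4}X$, and take $s=\mp3^{-1/4}$ and $\xi=\pm3^{-1/4}\omega$. Then both functions
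$$
E(e^{\pm i\omega Z})\exp(-\omega^2/2+i\omega^3/3)
$$
are integrable characteristic functions, so their Fourier transforms are nonnegative everywhere. By (A.5) and Fubini's theorem, $E\kappa(x\pm Z)\ge0$ for every $x$.

The function $\kappa(u-3.95)$ is a positive multiple of $G(u)$. Taking $x=-3.95$ and applying Lemma A.3, we obtain
$$
0\le EF(Z)\le-1+0.7063\,EZ^2 .
$$
Therefore $\gamma\ge\sqrt3\,EZ^2\ge\sqrt3/0.7063>2.45$. ∎

*Proof of Theorem 5.* A partition into groups of at most $k$ parties has at least $\lceil N/k\rceil$ groups. Each contributes at least $1$ to (3), which gives the first line of (5).

For the second line, let $k\ge5000$ and $h\le k$. If $h\ge2500$, Theorem 3 gives $V_h/h\ge1/(10\sqrt k)$. Otherwise, some multiple $h'$ of $h$ lies in $[2500,5000]$, and subadditivity gives $V_h/h\ge V_{h'}/h'\ge1/(10\sqrt k)$. Now apply (3).

For the third line, Theorem 4 provides an $h_0$ such that $V_h\ge2.45\sqrt h$ for $h\ge h_0$. For $h<h_0$, we have $V_h/h\ge1/h_0$. Thus $V_h/h\ge2.45/\sqrt k$ for all $h\le k$, provided that $k\ge k_0=(2.45h_0)^2$.

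If $k$ divides $N$, take $N/k$ independent copies of the $k$-party box of Theorem 2. Their contributions to $S$ have mean zero, so $B\le(N/k)\sqrt{12(k+1)}$.

Finally, suppose that $\lfloor N/2\rfloor\ge k_0$ and $N>2400$. Every box of depth at most $N/2$ then satisfies
$$
B\ge2.45\sqrt{2N}=\sqrt{12.005\,N}>\sqrt{12(N+1)} .
$$
The box of Theorem 2 violates this inequality. ∎
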